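\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}

\title{Shortest Closed Curve to Approximate a Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed curve in $\R^3$ which comes within distance $r$ of every point of a sphere of radius $R>r$ has length at least $2\pi(R^2-r^2)/r$. This bound is attained exactly when $r=R\tan(\pi/2k)$ for an integer $k\geq 3$, and only by curves made of $2k$ semicircles on a smaller concentric sphere. For every $r$ it gives the minimum length up to a bounded multiple of $r$, even among all connected sets. Thus maximal distance minimizers of the sphere have length $2\pi R^2/r+O(r)$.
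\end{abstract}

\maketitle

\section{Introduction}

How short can a closed track be if every point of a round shell must lie within a given distance of it? Let us say that a compact set $\Sigma$ \emph{$r$-covers} a set $M$ if $\dist(p,\Sigma)\leq r$ for all $p\in M$. Finding the shortest connected set which $r$-covers $M$ is the \emph{maximal distance problem} of Miranda, Paolini, and Stepanov \cite{mps,ps}. Few explicit solutions are known, and Teplitskaya \cite[Question 1.3]{tep} asks for more. We know of none where $M$ is a closed surface. Here we take $M$ to be a sphere in $\R^3$, and consider closed curves first.

The extremal curves are built as follows. Draw on a sphere the $k$ circles of latitude with polar angles $(2i-1)\pi/2k$, $1\leq i\leq k$. Cut the sphere along a plane through its poles, and turn one half by $j\pi/k$ about the axis normal to that plane, where $j$ is coprime to $k$. The $2k$ semicircles then join into one simple closed curve. These curves are due to Gerlach and von der Mosel \cite{gm1,gm2}, and we call them \emph{$k$-ropes}.

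\begin{thm}\label{thm:main}
Let $0<r<R$, and let $\gamma$ be a closed rectifiable curve of length $L$ in $\R^3$ which $r$-covers a sphere of radius $R$. Then
\begin{equation}\label{eq:main}
L\geq 2\pi\,\frac{R^2-r^2}{r}.
\end{equation}
Equality holds if and only if $r=R\tan(\pi/2k)$ for an integer $k\geq3$ and, up to reparameterization, $\gamma$ is a $k$-rope on the concentric sphere of radius $R\cos(\pi/k)/\cos(\pi/2k)$.
\end{thm}

In the equality case $L=4\pi R\cot(\pi/k)$. For instance, among closed space curves of length $4\pi$, the $4$-ropes of a suitable radius are the ones which minimize the largest distance from a point of the unit sphere, and that distance is $\sqrt2-1$.

The inequality $L\geq4\pi$ of Ghomi and Wenk \cite{gw1,gw2}, for closed curves whose convex hull contains the unit ball, is a limiting case of \eqref{eq:main}. If such a curve is dilated by any $\lambda>1$, then it $r$-covers the sphere of radius $r+1$ for all large $r$, whence $\lambda L\geq 2\pi(2r+1)/r$. Their baseball seam is the $2$-rope.

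Our second result applies to all radii, and to the maximal distance problem in its original form. Let $\ell(R,r)$ be the least length, or one-dimensional Hausdorff measure, of a compact connected set which $r$-covers a sphere of radius $R$. Let $\ell_c(R,r)$ be the same quantity for closed curves.

\begin{thm}\label{thm:connected}
There is an absolute constant $C$ such that, for all $0<r<R$,
$$
\frac{2\pi R^2}{r}-Cr\;\leq\;\ell(R,r)\;\leq\;\ell_c(R,r)\;\leq\;\frac{2\pi R^2}{r}+Cr.
$$
\end{thm}

So the problem for closed curves is solved completely when $r=R\tan(\pi/2k)$. For other radii, and for general connected sets, we obtain the minimum length only up to $O(r)$, and we do not identify the minimizers.

We adapt the method of \cite{gw1}. After rescaling, the sphere is the unit sphere $\S^2$. Ghomi \cite{ghomi} defined the horizon of a curve by counting the tangent planes of $\S^2$ which it crosses. We count spheres of radius $r$ centered on $\S^2$ instead, and call
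$$
H(\gamma):=\int_{\S^2}\#\{t : |\gamma(t)-p|=r\}\,dp
$$
the \emph{horizon} of $\gamma$. A closed curve which $r$-covers $\S^2$ has horizon at least $8\pi$. So \eqref{eq:main} amounts to an upper bound on the \emph{efficiency} $H/L$. The horizon depends only on the distance of $\gamma$ from the origin, as a function of arclength (Section \ref{sec:integral}). Hence it is preserved by the cone unfolding of \cite{cks}.

The bound on efficiency may fail on individual arcs, so some convexity is needed. In \cite{gw1} this comes from decomposing a minimal curve into spirals. We instead adapt the lifting argument of \cite{gw1} to line segments (Section \ref{sec:segments}), and make unfolded polygons convex by deleting vertices (Section \ref{sec:unfolding}). Length and horizon are then compared through two integrals of one support function. This allows the curve to pass through the region near the origin from which it covers nothing. In the equality case the curve is spherical and thick, and the classification in \cite{gm1} applies (Section \ref{sec:proof}). For sets with branch points we use a different device: we enlarge the part of $\S^2$ covered by each point, in a way that nearly restores the bound on every arc (Section \ref{sec:connected}).

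The maximal distance problem is surveyed in \cite{survey}. Its minimizers were found by Cherkashin and Teplitskaya \cite{ct} for circles with $R>4.98r$, and by Cherkashin, Gordeev, Strukov, and Teplitskaya \cite{cgst} for rectangles with $r$ small. Further examples, where $M$ is constructed from the desired minimizer, appear in \cite{bct}. For curves confined to a sphere, the relation between length and covering radius follows from the tube inequality of Hotelling and Naiman \cite{naiman}; see Pimentel \cite{pimentel}, where the ropes are also shown to minimize mean distance. The issue in the present work is that the curve may move toward or away from the center.

\section{Preliminaries: Covered Caps}\label{sec:prelim}

From now on $R=1$ and $0<r<1$. We write $o$ for the origin, $L$ for length, and $A$ for area in $\S^2$. The \emph{height} of a point $x$ is $|x|$. We will use the constants
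$$
b:=1-r^2,\qquad \kappa:=\frac{r}{b},\qquad \rho_0:=\sqrt b,\qquad \rho_*:=\frac{b}{\sqrt{1+r^2}}.
$$
Then $1-r<\rho_*<\rho_0$, and \eqref{eq:main} reads $L\geq 2\pi/\kappa$. For a point $x$ and a set $X$ let
$$
C(x):=\{p\in\S^2 : |p-x|\leq r\},\qquad U(X):=\bigcup_{x\in X}C(x).
$$
We say that $X$ \emph{covers} if $U(X)=\S^2$. When the height $\rho$ of $x$ lies in $[1-r,1+r]$, the set $C(x)$ is the cap with center $x/\rho$ and angular radius $\alpha(\rho)<\pi/2$, where
$$
\cos\alpha(\rho)=\frac{\rho^2+b}{2\rho}.
$$
At other heights $C(x)$ is empty, and we set $\alpha(\rho):=0$. Thus, as $x$ moves outward along a ray from $o$, the caps $C(x)$ grow until $|x|=\rho_0$, and shrink afterwards.

Let $B_0$ be the closed ball of radius $\rho_0$ about $o$. The nearest point projection onto $B_0$ does not increase length, and by the last observation it takes covering sets to covering sets. So it will be enough to work in $B_0$.

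\begin{lem}\label{lem:kappa}
For $\rho>0$ we have $\sin\alpha(\rho)\leq\kappa\rho$, with equality only at $\rho=\rho_*$. Furthermore $\tan\alpha(\rho_*)=r$.
\end{lem}
\begin{proof}
For $\rho\in[1-r,1+r]$, completing the square in $\rho^{-2}$ gives
$$
\frac{\sin^2\alpha(\rho)}{\rho^2}=\rho^{-2}-\frac{(1+b\rho^{-2})^2}{4}
=\kappa^2-\frac{b^2}{4}\big(\rho^{-2}-\rho_*^{-2}\big)^2.
$$
In particular $\sin\alpha(\rho_*)=\kappa\rho_*=r/\sqrt{1+r^2}$.
\end{proof}

The next fact lets us approximate by polygons without changing $r$.

\begin{lem}\label{lem:null}
Let $X\subset B_0$ be a compact set of finite length. Then $\dist(p,X)<r$ for almost every $p\in U(X)$. Consequently, if $X$ covers and $X_n$ are compact sets with $\dist(x,X_n)\to0$ for all $x\in X$, then $A(U(X_n))\to4\pi$.
\end{lem}
\begin{proof}
Let $Z:=\{p\in\S^2:\dist(p,X)=r\}$. Take $p\in Z$, and $x\in X$ with $|p-x|=r$. If $|x|=1-r$, then $p$ belongs to the dilated set $X/(1-r)$, which has area zero. Otherwise $p$ lies on the boundary of the cap $C(x)$, which has positive radius and whose interior misses $Z$. Then $p$ is not a density point of $Z$. So $A(Z)=0$ by the Lebesgue density theorem. The last assertion follows, because every $p$ with $\dist(p,X)<r$ lies in $U(X_n)$ for large $n$.
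\end{proof}

\section{The Integral Formula for the Horizon}\label{sec:integral}

In this section $\gamma$ is a piecewise smooth unit speed curve in $B_0\setminus\{o\}$ whose radial projection $\ol\gamma:=\gamma/|\gamma|$ runs along finitely many arcs of great circles. Let $\rho:=|\gamma|$, and let $\theta$ be the arclength of $\ol\gamma$. The \emph{elevation} $\beta\in[-\pi/2,\pi/2]$ of $\gamma$ is defined by
$$
\rho'=\sin\beta,\qquad \rho\,\theta'=\cos\beta .
$$

Consider a moving circle in $\S^2$ with center $\ol\gamma(t)$ and smoothly varying radius $a(t)\in(0,\pi/2)$. Let $\Phi(t,\psi)$ be its point at angle $\psi$ from the direction in which the center moves. The outward normal velocity of the circle at this point is $a'+\theta'\cos\psi$, and its length element is $\sin a\,d\psi$. So the Jacobian of $\Phi$ is
\begin{equation}\label{eq:jac}
J\Phi=\sin a\;|a'+\theta'\cos\psi| .
\end{equation}

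\begin{prop}\label{prop:integral}
With $g(\rho):=(b-\rho^2)/(2\rho^2)$,
$$
H(\gamma)=\int_{\{\rho>1-r\}}\int_0^{2\pi}\Big|\,g(\rho)\sin\beta+\frac{\sin\alpha(\rho)}{\rho}\cos\beta\cos\psi\,\Big|\,d\psi\,dt .
$$
In particular $H(\gamma)$ is determined by the height of $\gamma$ as a function of arclength, and with $c:=2\pi r/(1-r)$,
\begin{equation}\label{eq:rough}
H(\gamma)\leq\int\Big(4\,\frac{\sin\alpha(\rho)}{\rho}+c\,|\sin\beta|\Big)\,dt .
\end{equation}
\end{prop}
\begin{proof}
Take $a:=\alpha(\rho)$ at the times when $\rho>1-r$. If $p$ is not on $\ol\gamma$, then the solutions of $|\gamma(t)-p|=r$ correspond to the preimages of $p$ under $\Phi$. Since $a'\sin a=-(\cos a)'=g(\rho)\sin\beta$, the area formula and \eqref{eq:jac} give the first claim. The second holds because $0\leq g\leq r/(1-r)$ on $[1-r,\rho_0]$.
\end{proof}

Closed curves also satisfy a lower bound.

\begin{lem}\label{lem:twice}
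If $\gamma$ is closed and $A(U(\gamma))>4\pi r^2$, then $H(\gamma)\geq 2A(U(\gamma))$.
\end{lem}
\begin{proof}
No closed ball of radius $r$ centered at a point $p\in\S^2$ contains $\gamma$. Otherwise $U(\gamma)$ would lie within distance $2r$ of $p$, and that part of $\S^2$ has area $4\pi r^2$. By Lemma \ref{lem:null}, $\gamma$ enters the interior of this ball for almost every $p\in U(\gamma)$. Being closed, it then meets the boundary of the ball at least twice.
\end{proof}

\section{Horizon of Line Segments}\label{sec:segments}

A segment meets a ball in an interval. So, by Lemma \ref{lem:null}, every segment $yx\subset B_0$ satisfies
\begin{equation}\label{eq:segment}
H(yx)=2A(U(yx))-A(C(y))-A(C(x)).
\end{equation}

Let $x$ have height $\rho\in(0,\rho_0]$, and consider an oriented line which passes through $x$ with elevation $\beta\in[0,\pi/2)$. Its \emph{foot} $z$, or closest point to $o$, has height $\rho\cos\beta$, and $|x-z|=\rho\sin\beta$. Define
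$$
G(\rho,\beta):=H(zx),\qquad G(\rho,-\beta):=-G(\rho,\beta).
$$
The horizon is additive along a line, and symmetric about the foot. Hence a segment $S$ which starts with height and elevation $(\rho_1,\beta_1)$, and ends with $(\rho_2,\beta_2)$, satisfies
\begin{equation}\label{eq:edge}
H(S)=G(\rho_2,\beta_2)-G(\rho_1,\beta_1),\qquad L(S)=\rho_2\sin\beta_2-\rho_1\sin\beta_1 .
\end{equation}
The comparison in the next proof is modeled on the lifting lemma of \cite{gw1}.

\begin{lem}\label{lem:lift}
For $0<\rho\leq\rho_0$ and $-\pi/2<\beta_1\leq\beta_2<\pi/2$,
$$
G(\rho,\beta_2)-G(\rho,\beta_1)\leq 4\int_{\beta_1}^{\beta_2}\sin\alpha(\rho\cos\beta)\,d\beta .
$$
\end{lem}
\begin{proof}
The function $G(\rho,\cdot)$ is odd, and it is continuous at $0$ by \eqref{eq:rough}. So we may assume that $\beta_1>0$. Fix $\beta\in[\beta_1,\beta_2]$ and $0<\delta\leq\beta_1/2$. In a plane through $o$, with polar coordinates, consider the points
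$$
x:=\rho e^{i\beta},\qquad z:=\rho\cos\beta,\qquad z':=\rho\cos(\beta-\delta)\,e^{i\delta},\qquad y:=\frac{|z'|}{\cos\delta}.
$$
Then $z$ and $z'$ are the feet of the lines through $x$ with elevations $\beta$ and $\beta-\delta$. The second line meets the ray $oz$ at $y$, and $z'$ lies between $y$ and $x$. Furthermore $|z|\leq|y|\leq\rho$, since $\delta\leq\beta/2$.

We claim that $H(zx)\leq H(yx)$. The ray from $o$ through any point of $zx$ meets $yx$ at a height which is no smaller, and is at most $\rho_0$. Therefore $U(zx)\subset U(yx)$. Now let $\Pi$ be the plane through $o$ orthogonal to $zx$. It contains $z$ and $y$, so it bisects $C(z)$ and $C(y)$. On the side of $\Pi$ opposite to $x$, the set $U(zx)$ coincides with $C(z)$, because there the nearest point of $zx$ is $z$. On that side $U(yx)$ contains half of $C(y)$. Using the inclusion $U(zx)\subset U(yx)$ on the remaining side, we obtain
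$$
A(U(zx))-\tfrac12A(C(z))\leq A(U(yx))-\tfrac12A(C(y)).
$$
By \eqref{eq:segment} this proves the claim. Thus
$$
G(\rho,\beta)-G(\rho,\beta-\delta)\leq H(yz').
$$

The segment $yz'$ has length $|z'|\tan\delta$. Along it the elevation is at most $\delta$ in absolute value, and the height is $\rho\cos\beta+O(\delta)$. The function $\sin\alpha(q)/q$ is uniformly continuous on $(0,\rho_0]$. So \eqref{eq:rough} gives
$$
H(yz')\leq 4\delta\sin\alpha(\rho\cos\beta)+o(\delta),
$$
uniformly in $\beta$. Summing over finer and finer partitions of $[\beta_1,\beta_2]$ proves the lemma.
\end{proof}

\section{Unfolding of Closed Polygons}\label{sec:unfolding}

Let $\ol P\colon\R/\Theta\Z\to\S^2$ be a closed spherical polygon, parameterized by arclength $\theta$. Let $\rho\colon\R/\Theta\Z\to(0,\rho_0]$ be continuous, and set $P(\theta):=\rho(\theta)\ol P(\theta)$. The \emph{unfolding} of $P$ is the planar curve $\theta\mapsto\rho(\theta)e^{i\theta}$. We call $P$ a \emph{conical polygon} if its unfolding consists of finitely many line segments per period. The \emph{edges} and \emph{vertices} of $P$ are the parts which correspond to these segments and to their end points. Every ordinary closed polygon in $B_0$ whose edges lie on lines missing $o$ is a conical polygon.

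An edge of $P$ has the same length and heights as the corresponding planar segment. By Proposition \ref{prop:integral} it has the same horizon too, so \eqref{eq:edge} applies to it. Along an edge $d\beta/d\theta=1$. At a vertex, let $\beta^-$ and $\beta^+$ be the elevations of the incoming and outgoing edges. We say that $P$ is \emph{convex} if $\beta^-\geq\beta^+$ at every vertex.

\begin{lem}\label{lem:convex}
For every conical polygon $P$ there is a convex one $P'$, with the same $\ol P$, such that $|P'|\geq|P|$ pointwise and each vertex of $P'$ is a vertex of $P$. Each edge of $P'$ is no longer than the part of $P$ between its end points. In particular $L(P')\leq L(P)$ and $U(P')\supset U(P)$.
\end{lem}
\begin{proof}
Suppose that $\beta^-<\beta^+$ at a vertex $v$. Let $\beta_1$ be the initial elevation of the incoming edge, and $\beta_2$ the final elevation of the outgoing one. Together these edges subtend the angle
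$$
(\beta^--\beta_1)+(\beta_2-\beta^+)<\beta_2-\beta_1<\pi .
$$
So, in the unfolding, the chord which joins the two neighbors of $v$ is a radial graph over the same range of $\theta$. The inequality $\beta^-<\beta^+$ means that this chord lies beyond the two edges, as seen from $o$. It also lies in the disk of radius $\rho_0$. Redefine $\rho(\theta)$ by the chord. This removes $v$, does not increase length, and does not decrease any height. A highest vertex is never removed, since there $\beta^-\geq0\geq\beta^+$. So the process ends with a convex conical polygon. The inclusion $U(P')\supset U(P)$ holds because caps grow along rays in $B_0$.
\end{proof}

The function $q$ below is the support function of the unfolding, and the formula for $L$ is that of Cauchy.

\begin{prop}\label{prop:cauchy}
Let $P$ be a convex conical polygon. There is a $1$-Lipschitz function $q\colon\R/\Theta\Z\to(0,\rho_0]$, whose range contains the heights of all points of $P$, such that
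$$
L(P)=\int q\,d\phi,\qquad H(P)\leq4\int\sin\alpha(q)\,d\phi .
$$
\end{prop}
\begin{proof}
At a vertex of height $\rho_i$ consider the function $\rho_i\cos\beta$, with $\beta$ decreasing from $\beta_i^-$ to $\beta_i^+$. Concatenate these functions, in the order of the vertices, to obtain $q$. The values at adjacent ends agree, since both are the distance from $o$ to the line of the unfolded edge between the two vertices. So $q$ is $1$-Lipschitz. Its domain has length $\sum(\beta_i^--\beta_i^+)$, which equals $\Theta$ because $d\beta/d\theta=1$ on the edges.

Now sum \eqref{eq:edge} over the edges, and group the terms by vertices. Then
$$
L(P)=\sum_i\rho_i(\sin\beta_i^--\sin\beta_i^+)=\int q\,d\phi ,
$$
and Lemma \ref{lem:lift} yields
$$
H(P)=\sum_i\big(G(\rho_i,\beta_i^-)-G(\rho_i,\beta_i^+)\big)\leq4\int\sin\alpha(q)\,d\phi .
$$

The largest height of $P$ occurs at a vertex with $\beta^-\geq0\geq\beta^+$, so it is a value of $q$. The smallest occurs at the foot of an edge, or at a vertex with $\beta^-\leq0\leq\beta^+$. In the latter case $\beta^\pm=0$ by convexity. So the smallest height is a value of $q$ as well, and hence so are all the heights in between.
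\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\gamma$ be a closed rectifiable curve which covers, and suppose first that $\gamma\subset B_0$. Inscribe finer and finer polygons in $\gamma$, and perturb their vertices slightly within $B_0$. This gives conical polygons $P_n$ which converge uniformly to $\gamma$, with $L(P_n)\leq L(\gamma)+o(1)$. Let $P_n'$ be given by Lemma \ref{lem:convex}, and $q_n$ by Proposition \ref{prop:cauchy}.

By Lemma \ref{lem:null}, $A(U(P_n'))\geq A(U(P_n))\to4\pi$. So $H(P_n')\geq8\pi-o(1)$ by Lemma \ref{lem:twice}. Together with Lemma \ref{lem:kappa} this gives
\begin{equation}\label{eq:chain}
2\pi-o(1)\leq\int\sin\alpha(q_n)\,d\phi\leq\kappa\int q_n\,d\phi=\kappa L(P_n')\leq\kappa L(P_n)\leq\kappa L(\gamma)+o(1).
\end{equation}
Hence $L(\gamma)\geq2\pi/\kappa$. For a general curve we first project onto $B_0$. This proves \eqref{eq:main}, and we turn to the case of equality.

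\begin{lem}\label{lem:height}
If $\gamma$ covers and $L(\gamma)=2\pi/\kappa$, then $|\gamma|\equiv\rho_*$.
\end{lem}
\begin{proof}
The projection of $\gamma$ onto $B_0$ satisfies the same hypotheses. If it has constant height $\rho_*<\rho_0$, then it coincides with $\gamma$. So we may assume that $\gamma\subset B_0$. All terms of \eqref{eq:chain} now tend to $2\pi$. In particular
$$
\int f(q_n)\,d\phi\to0,\qquad\text{where}\qquad f(q):=\kappa q-\sin\alpha(q).
$$
The function $f$ is continuous, and positive on $(0,\rho_0]$ except at $\rho_*$.

We claim that $q_n\to\rho_*$ uniformly. If not, there is $\eta>0$ such that $q_n$ leaves $(\rho_*-\eta,\rho_*+\eta)$ for infinitely many $n$. Since $U(P_n')\neq\emptyset$, we have $\max q_n\geq1-r$. So, by continuity, each of these $q_n$ takes a value in the compact set $[1-r,\rho_0]\setminus(\rho_*-\eta,\rho_*+\eta)$, on which $f>0$. But $q_n$ is $1$-Lipschitz, and its domain has length at least $2\pi-o(1)$ by \eqref{eq:chain}. Thus $\int f(q_n)\,d\phi$ is bounded away from zero for these $n$, a contradiction.

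It follows that the heights of $P_n'$ converge uniformly to $\rho_*$. Since $|P_n|\leq|P_n'|$, we conclude that $|\gamma|\leq\rho_*$. Furthermore the edges of $P_n'$ have lengths which tend to zero uniformly, because they unfold to segments in thinner and thinner annuli.

Suppose that some point of $\gamma$ has height $\rho_*-\eta$, where $\eta>0$. Then $P_n$ has a point of height $\rho_*-\eta+o(1)$. The part of $P_n$ which contains this point and joins two consecutive vertices of $P_n'$ has length at least $2\eta-o(1)$. In $P_n'$ it is replaced by an edge of length $o(1)$. So $L(P_n)-L(P_n')\geq2\eta-o(1)$ by Lemma \ref{lem:convex}, which contradicts the convergence of all terms in \eqref{eq:chain}.
\end{proof}

For the rest of this section let $\alpha:=\alpha(\rho_*)=\tan^{-1}r<\pi/4$. If equality holds in \eqref{eq:main}, then $\sigma:=\gamma/\rho_*$ is a closed curve in $\S^2$ which passes within spherical distance $\alpha$ of every point. Its length is $2\pi/(\kappa\rho_*)=2\pi/\sin\alpha$. We parameterize $\sigma$ with constant speed. The next proof begins with the crossing count which \cite{gw1} uses for $\alpha=\pi/4$.

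\begin{lem}\label{lem:thick}
The curve $\sigma$ is simple, and no circle of spherical radius less than $\alpha$ contains three of its points.
\end{lem}
\begin{proof}
Let $D_p$ be the closed cap of radius $\alpha$ centered at $p$. By the spherical Crofton formula \cite{santalo},
$$
\int_{\S^2}\#\sigma^{-1}(\partial D_p)\,dp=4L(\sigma)\sin\alpha=8\pi .
$$
For almost every $p$ the curve enters the interior of $D_p$, by Lemma \ref{lem:null}. It also leaves $D_p$, since it comes within $\alpha$ of $-p$. So the integrand equals $2$ almost everywhere. Since the following configuration would persist under small changes of $p$, we conclude:
\begin{itemize}
\item[$(*)$] there are no four cyclically ordered parameters at which $\sigma$ is alternately in the interior of some $D_p$ and outside $D_p$.
\end{itemize}

Suppose that $\sigma$ passes twice through a point $x$. One of the two resulting loops contains a point $w$ at distance at least $\pi-\alpha>2\alpha$ from $x$. The other contains a point $y\neq x$. Choose $D_p$ which contains $x$ in its interior and misses $y$. It misses $w$ too, contrary to $(*)$. So $\sigma$ is simple.

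Next suppose that three points of $\sigma$ lie on a circle with center $c$ and radius less than $\alpha$. Let $w$ be a point of $\sigma$ within $\alpha$ of $-c$. Since $\pi-\alpha>3\alpha$, it lies outside every $D_p$ which meets that circle. Name the three points $x$, $y$, $z$ so that $x,y,z,w$ are in cyclic order along $\sigma$.

Let $m$ be the spherical midpoint of $x$ and $z$. Let $n$ be the unit vector orthogonal to $x$ and $z$ with $\langle y,n\rangle>0$. For $|s|<\pi/2$, the cap with center $c_s:=m\cos s+n\sin s$ which has $x$ and $z$ on its boundary is
$$
K_s=\{u\in\S^2:\langle u,m\rangle+\langle u,n\rangle\tan s\geq\langle x,m\rangle\}.
$$
Its radius increases with $|s|$, and equals $\alpha$ at some $s=\pm s_0$. Our circle is $\partial K_s$ for some $|s|<s_0$. Since $y\in\partial K_s$ and $\langle y,n\rangle>0$, it follows that $y\notin K_{-s_0}$. Move the center of $K_{-s_0}$ slightly toward $m$, keeping the radius $\alpha$. The new cap contains $x$ and $z$ in its interior, and misses $y$ and $w$. This again contradicts $(*)$.
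\end{proof}

The \emph{thickness} of a simple closed curve is the infimum of the Euclidean radii of the circles through three of its points. We need the following classification.

\begin{thm}[Gerlach and von der Mosel \cite{gm1,gm2}]\label{thm:gm}
Let $0<\alpha\leq\pi/2$. Suppose that a simple closed rectifiable curve in $\S^2$ has thickness at least $\sin\alpha$, and the points at spherical distance less than $\alpha$ from it form a set of area $4\pi$. Then $\alpha=\pi/2k$ for some integer $k\geq1$, and the curve is a $k$-rope.
\end{thm}

By Lemmas \ref{lem:thick} and \ref{lem:null} this applies to $\sigma$. So $r=\tan(\pi/2k)$, where $k\geq3$ because $r<1$. The curve $\gamma$ is then a $k$-rope on the sphere of radius
$$
\rho_*=\frac{1-r^2}{\sqrt{1+r^2}}=\frac{\cos(\pi/k)}{\cos(\pi/2k)}.
$$

Conversely, let $r=\tan\alpha$ with $\alpha=\pi/2k$. In each hemisphere, the $k$ semicircles of a $k$-rope in $\S^2$ pass within $\alpha$ of every point. The rope has length $2\pi\sum_{i=1}^k\sin((2i-1)\alpha)=2\pi/\sin\alpha$. After scaling by $\rho_*$, it therefore covers and has length $2\pi/\kappa$. This completes the proof of Theorem \ref{thm:main}.

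\section{Connected Sets: Proof of Theorem \ref{thm:connected}}\label{sec:connected}

A set with branch points has no unfolding, so we need an estimate which holds on every arc. To obtain one we replace $C(x)$ by a larger cap, chosen so that all heights are equally efficient for motion with elevation zero.

\begin{prop}\label{prop:lower}
Suppose that $r\leq1/3$. Set $a_0:=\sin^{-1}(r/\sqrt{1-r^2})$ and $\mu:=\frac\pi2\tan a_0<1$. Then every compact connected set $\Sigma$ which covers satisfies
$$
L(\Sigma)\geq\frac{\pi}{\kappa}\,(1+\cos a_0)\sqrt{1-\mu^2}.
$$
\end{prop}
\begin{proof}
We may assume that $\Sigma\subset B_0$ and $L(\Sigma)<\infty$. Take finite subsets of $\Sigma$ which become dense in it. A shortest connected set containing such a subset is a polygonal tree in $B_0$ of length at most $L(\Sigma)$. Perturb these trees slightly, so that their edges lie on lines which miss $o$. By Lemma \ref{lem:null}, it now suffices to show that every such tree $T$ satisfies
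\begin{equation}\label{eq:tree}
A(U(T))\leq2\pi(1-\cos a_0)+\frac{2\kappa}{\sqrt{1-\mu^2}}\,L(T).
\end{equation}

For $x\in B_0\setminus\{o\}$ let $\widetilde C(x)$ be the cap with center $x/|x|$ and radius $a:=\sin^{-1}(\kappa|x|)\leq a_0$. By Lemma \ref{lem:kappa}, $C(x)\subset\widetilde C(x)$. Choose a root of $T$, and orient all edges away from it. The enlarged cap of the root has area at most $2\pi(1-\cos a_0)$.

Let $p\in U(T)$ lie outside this cap. On a path from the root to a point which covers $p$, consider the first $x$ with $p\in\widetilde C(x)$. At that moment $p$ lies on the boundary of $\widetilde C(x)$, and the boundary has nonnegative outward velocity there. Note that $a'\sin a=\kappa\tan a\sin\beta$ and $\theta'\sin a=\kappa\cos\beta$. So, by \eqref{eq:jac} and the area formula, the area of the set of these points $p$ is at most
\begin{equation}\label{eq:oneway}
\kappa\int_T\int_0^{2\pi}(\tan a\sin\beta+\cos\beta\cos\psi)_+\,d\psi\,dt .
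\end{equation}

Next observe that, for $X\in\R$ and $Y\geq0$,
$$
\int_0^{2\pi}|X+Y\cos\psi|\,d\psi\leq4\sqrt{Y^2+(\pi X/2)^2}.
$$
Indeed, if $|X|\geq Y$ the integral is $2\pi|X|$. Otherwise write $|X|=Y\sin\omega$ with $0\leq\omega<\pi/2$. Then the integral is $4Y(\cos\omega+\omega\sin\omega)\leq4Y\sqrt{1+\omega^2}$, and $\omega\leq\frac\pi2\sin\omega$.

Since $2v_+=v+|v|$, it follows, with $s:=|\sin\beta|$, that the inner integral in \eqref{eq:oneway} is at most
$$
2\Big(\mu s+\sqrt{1-(1-\mu^2)s^2}\Big)\leq\frac{2}{\sqrt{1-\mu^2}}.
$$
The last step is the Cauchy--Schwarz inequality for the vector $(\mu/\sqrt{1-\mu^2},1)$ and the unit vector $(s\sqrt{1-\mu^2},\sqrt{1-(1-\mu^2)s^2})$. This proves \eqref{eq:tree}.
\end{proof}

For the upper bound we modify the ropes so that they exist for every $r$. All the error is then confined to one small cap.

\begin{prop}\label{prop:upper}
For every $0<r<1$ there is a closed curve which covers and has length at most $2\pi/\kappa+C_0r$, where $C_0$ is an absolute constant.
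\end{prop}
\begin{proof}
Let $\alpha:=\tan^{-1}r$ and $m:=\lfloor\pi/2\alpha\rfloor$. Let $\Gamma$ be a great circle in $\S^2$, parameterized by arclength. In one of the hemispheres which it bounds, draw the semicircles with center $\Gamma(0)$ and radii $(2i-1)\alpha$, $1\leq i\leq m$. In the other, draw the semicircles with the same radii and center $\Gamma(2\alpha)$. Their total length is
$$
2\pi\sum_{i=1}^m\sin((2i-1)\alpha)=\frac{2\pi\sin^2(m\alpha)}{\sin\alpha}\leq\frac{2\pi}{\sin\alpha}.
$$

The end points of the semicircles are $\Gamma(j\alpha)$, for odd $j$ with $1-2m\leq j\leq2m+1$. The first family joins $j$ to $-j$, and the second joins $j$ to $4-j$. Each index is used once by each family, except for $1-2m$ and $2m+1$, which are used only once in all. There is no cycle of indices, because the two reflections compose to a translation. So the semicircles form a single path from $\Gamma((1-2m)\alpha)$ to $\Gamma((2m+1)\alpha)$.

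In each hemisphere, every point within $2m\alpha$ of the corresponding center is within $\alpha$ of this path. Since $\pi-2m\alpha<2\alpha$, the remaining points lie in the cap of radius $4\alpha$ about $\Gamma(\pi)$. So do both ends of the path. A maximal $\alpha$-separated subset of this cap has a bounded number of points. Join the two ends by geodesic arcs through all of these points, at a cost of at most $C_0\alpha$.

The resulting closed curve passes within $\alpha$ of every point of $\S^2$. Since $\alpha=\alpha(\rho_*)$, scaling it by $\rho_*$ gives a curve which covers. Its length is at most $2\pi\rho_*/\sin\alpha+C_0\alpha\leq2\pi/\kappa+C_0r$.
\end{proof}

Since $2\pi/\kappa=2\pi/r-2\pi r$, Proposition \ref{prop:upper} gives the last inequality of Theorem \ref{thm:connected} for $R=1$. The middle one holds because the image of a closed curve is a connected set. For $r\leq1/3$ we have $\cos a_0=1-O(r^2)$ and $\mu=O(r)$, so Proposition \ref{prop:lower} gives $\ell(1,r)\geq2\pi/r-O(r)$. For $r>1/3$ the first inequality is trivial once $C\geq18\pi$. Rescaling yields the theorem for all $R$.

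\end{document}
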